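\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}

\title{Linear forms and polynomial uniformity for unbounded functions on $\F_p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gowers and Wolf determined the degree of uniformity that controls the average of a product of bounded functions over a system of linear forms. We find the exact extent to which boundedness can be relaxed to an $L_q$ condition, and we prove an inverse theorem at the critical exponent, where the obstructions are polynomial phases on affine subspaces of arbitrary dimension. The bounds are polynomial for systems of true complexity at most $3$. In particular, the polynomial $U^4$ inverse theorem of Green and Peluse extends, with these local obstructions, from $L_\infty$ to the critical space $L_{16/5}$ of Eisner and Tao.
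\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be a fixed prime and let $G=\F_p^n$. By a \emph{system} we shall mean a collection $L_1,\dots,L_m$ of at least two non-zero linear forms on $\F_p^d$, no two of them proportional, that together span the space of all linear forms. Given functions $f_i:G\to\C$, we write
\[\Lambda(f_1,\dots,f_m)=\E_{x\in G^d}\prod_{i=1}^m f_i(L_i(x)).\]
Gowers and Wolf \cite{GW0} asked which uniformity norm controls this average, and they answered the question for $\F_p^n$, when $p$ is not too small, in \cite{GW1,GW2}. In \cite{GW1} they obtained a doubly exponential bound for square-independent systems of Cauchy-Schwarz complexity at most $2$. The strongest result of this kind is due to Manners \cite{M}. Let us say that a system has \emph{true complexity at most $s$}, where $s\geq1$, if the tensors $L_i^{\otimes(s+1)}$ are linearly independent.

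\begin{theorem}[Manners]\label{manners}
For every system of true complexity at most $s$ there is a constant $c>0$, independent of $n$, such that
\[|\Lambda(f_1,\dots,f_m)|\leq\min_i\|f_i\|_{U^{s+1}}^c\]
whenever $\|f_i\|_\infty\leq1$ for every $i$.
\end{theorem}

To turn this into a structural statement one uses an inverse theorem. A \emph{polynomial of degree at most $s$} is a function $P:G\to\R/\Z$ all of whose $(s+1)$-fold additive differences vanish. We write $e(t)=e^{2\pi it}$, and we let $\|f\|_{u^{s+1}}$ be the maximum of $|\E_yf(y)e(-P(y))|$ over all such $P$. The next result is elementary when $s=1$. It is due to Gowers, Green, Manners and Tao \cite{GGMT1,GGMT2} when $s=2$, and to Green and Peluse \cite{GP} when $s=3$.

\begin{theorem}\label{inverse}
Let $s\leq3$ and $K\geq2$. If $\|f\|_\infty\leq1$ and $\|f\|_{U^{s+1}}\geq K^{-1}$, then $\|f\|_{u^{s+1}}\geq K^{-C}$, where $C$ depends on $p$ only.
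\end{theorem}

Both theorems concern bounded functions, and it is pointed out in \cite[Section 2]{GW1} that an $L_2$ bound is not enough for the $U^3$ inverse theorem. Our purpose is to find out how much integrability is needed, and what happens at the point where it runs out.

All our $L_q$ norms are defined using averages. For $S\subseteq[m]$ let $\rho(S)$ be the dimension of the span of the $L_i$ with $i\in S$. Given exponents $q_1,\dots,q_m\in(1,\infty)$, we shall always write $\theta_i=1/q_i$ and $\theta(S)=\sum_{i\in S}\theta_i$.

\begin{definition}
The exponents are \emph{subcritical} if $\theta(S)<\rho(S)$ for every non-empty $S\subseteq[m]$. They are \emph{critical} if this holds for every non-empty proper subset $S$, while $\theta([m])=d$.
\end{definition}

For example, if any $d$ of the forms are independent and $m>d$, then the choice $q_i=m/d$ is critical and any larger choice is subcritical. In both cases of the definition we have $|\Lambda(f_1,\dots,f_m)|\leq\prod_i\|f_i\|_{q_i}$, which is an instance of the Brascamp-Lieb inequality. Our first result says that in the subcritical range the obstructions are the same as they are for bounded functions.

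\begin{theorem}\label{subcritical}
Let $L_1,\dots,L_m$ have true complexity at most $s$, where $s\leq3$, and let $q_1,\dots,q_m$ be subcritical. Then there is a constant $C$, independent of $n$, with the following property. If $K\geq2$, $\|f_i\|_{q_i}\leq1$ for every $i$, and $|\Lambda(f_1,\dots,f_m)|\geq K^{-1}$, then $\|f_i\|_{u^{s+1}}\geq K^{-C}$ for every $i$.
\end{theorem}

When all the exponents are equal to some $q>1$, the condition is that $q>\max_S|S|/\rho(S)$, and we shall see that it is necessary.

At critical exponents the problem has no preferred scale, since any example can be placed on a subspace of $G$, however small, and renormalized. We must therefore allow obstructions of every dimension. Accordingly, we define
\[\|f\|_{u^{s+1},q}=\max_{a,H,P}\Bigl(\frac{|H|}{|G|}\Bigr)^{1/q}\,\bigl|\E_{y\in H}f(a+y)e(-P(y))\bigr|,\]
where $a\in G$, $H$ is a subspace of $G$, and $P$ is a polynomial of degree at most $s$ on $H$. By H\"older's inequality, this is at most $\|f\|_q$. Our main theorem is that there are no other obstructions.

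\begin{theorem}\label{main}
Let $L_1,\dots,L_m$ have true complexity at most $s$, where $s\leq3$, and let $q_1,\dots,q_m$ be critical. Then there is a constant $C$, independent of $n$, with the following property. If $K\geq2$, $\|f_i\|_{q_i}\leq1$ for every $i$, and $|\Lambda(f_1,\dots,f_m)|\geq K^{-1}$, then $\|f_i\|_{u^{s+1},q_i}\geq K^{-C}$ for every $i$.
\end{theorem}

The case of the uniformity norms themselves has some history. Eisner and Tao \cite{ET} observed that $\|f\|_{U^k}\leq\|f\|_q$ when $q=2^k/(k+1)$, that this exponent is the smallest possible, and they described the functions for which the two sides are almost equal. Theorem \ref{main} describes the functions for which the two sides are merely comparable.

\begin{corollary}\label{gowersnorms}
Let $k\in\{2,3,4\}$ and $q=2^k/(k+1)$. There are constants $C,c>0$, depending on $p$ only, such that every function $f:\F_p^n\to\C$ satisfies
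\[\|f\|_{u^k,q}\leq\|f\|_{U^k}\leq C\,\|f\|_{u^k,q}^{\,c}\,\|f\|_q^{1-c}.\]
\end{corollary}

For $k=3$ and $p=2$ this is known. It is the statement that a quantum state with large $U^3$ norm has large overlap with a stabilizer state, which was proved with polynomial bounds by Arunachalam, Bravyi and Dutt \cite{ABD}, by Bao, van Dordrecht and Helsen \cite{BDH}, and by Mehraban and Tahmasbi \cite{MT}. Those proofs rework the proof of the $U^3$ inverse theorem. Ours uses only the statement of the inverse theorem for bounded functions, which is why it applies to $U^4$ and to general systems.

We should be clear about the limits of these results. We do not improve any bound for bounded functions, and we use Theorems \ref{manners} and \ref{inverse} and the polynomial Freiman-Ruzsa theorem without proof. For $s\geq4$ the argument still works, but it inherits weaker bounds from the inverse theorems available, as we explain in Section \ref{remarks}.

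Throughout the paper, implied constants may depend on $p$, on the system and on the exponents, but not on $n$. By symmetry, it is enough to prove each theorem for $i=1$.

\section{H\"older's inequality for systems of linear forms}

We begin with the inequality that underlies everything else. It is the standard rank-one case of the Brascamp-Lieb inequality (see \cite{BCCT}), and in our setting the proof takes only a few lines.

\begin{lemma}\label{holder}
Let $\phi_1,\dots,\phi_m$ be non-negative numbers such that $\phi(S)\leq\rho(S)$ for every $S$, and let $w_1,\dots,w_m$ be non-negative functions on $G$. Then
\[\E_x\prod_iw_i(L_i(x))^{\phi_i}\leq\prod_i(\E_yw_i(y))^{\phi_i}.\]
If $\phi([m])=d$, then the same is true with sums in place of averages.
\end{lemma}

\begin{proof}
By Edmonds's description of the matroid polytope \cite{E}, the hypothesis says that $\phi$ is a convex combination $\sum_I\lambda_I1_I$, where each $I$ indexes a linearly independent set of forms. H\"older's inequality then gives
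\[\E_x\prod_I\Bigl(\prod_{i\in I}w_i(L_i(x))\Bigr)^{\lambda_I}\leq\prod_I\Bigl(\E_x\prod_{i\in I}w_i(L_i(x))\Bigr)^{\lambda_I}.\]
For each $I$ the values $L_i(x)$ with $i\in I$ are independent and uniformly distributed, so the right-hand side is the bound claimed. For the last assertion, multiply both sides by $|G|^d$.
\end{proof}

Let us also record what the existence of critical exponents tells us about the system. If $S$ is a non-empty proper subset of $[m]$, then $\rho(S)+\rho(S^c)>\theta(S)+\theta(S^c)=d$. That is, the matroid defined by the forms is connected. We shall use two consequences of this. The first is that the forms still span if any one of them is removed. The second is that any two of them belong to a \emph{circuit}, meaning a minimal dependent set \cite[Section 4.1]{O}. Since no two forms are proportional, every circuit has at least three elements, so $m\geq3$ and $d\geq2$.

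\section{The case of a single unbounded function}

In this section we suppose that $\|f\|_q\leq1$ for some $q>1$ and that the other functions are bounded. It is tempting to think that this case is trivial, since one can truncate $f$ at a height $M$ and apply Theorems \ref{manners} and \ref{inverse}. However, that produces a correlation of size $M^{-C}$ for the truncated function, with $C$ large, whereas the discarded part may have $L_1$ norm as big as $M^{1-q}$. There is no choice of $M$ that prevents it from cancelling the correlation.

We avoid the difficulty by never applying the inverse theorem to $f$. Instead, we apply it to dual functions built out of $f$, which are automatically bounded, and in this way we replace all the \emph{other} functions by polynomial phases. The device of substituting a dual function into an average is used by Peluse \cite{P} and by Manners \cite{M}, who calls it stashing. The observation that dual functions of unbounded functions can be well behaved goes back to Green and Tao \cite{GT}, and is the basis of the densification method of Conlon, Fox and Zhao \cite{CFZ}.

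\begin{proposition}\label{single}
Let the system have true complexity at most $s$, where $s\leq3$, and let $q>1$ and $K\geq2$. Suppose that $\|f\|_q\leq1$, that $\|g_j\|_\infty\leq1$ for $2\leq j\leq m$, and that $|\Lambda(f,g_2,\dots,g_m)|\geq K^{-1}$. Then $\|f\|_{u^{s+1}}\geq K^{-O(1)}$.
\end{proposition}

\begin{proof}
Fix $j\geq2$ and define
\[F(y)=\E_{x:L_j(x)=y}\,f(L_1(x))\prod_{i\neq1,j}g_i(L_i(x)).\]
If we replace $g_j$ by any function $g$, then the average $\Lambda$ becomes $\E_yF(y)g(y)$. Since $L_1$ and $L_j$ are not proportional, $L_1(x)$ is uniformly distributed on the set where $L_j(x)=y$. Therefore, $\|F\|_\infty\leq\|f\|_1\leq1$.

The hypothesis and the Cauchy-Schwarz inequality imply that $\|F\|_2\geq K^{-1}$. Thus, with $\overline F$ in the $j$th place, we have
\[\Lambda(f,g_2,\dots,\overline F,\dots,g_m)=\|F\|_2^2\geq K^{-2}.\]
Now let $M=(2K^2)^{1/(q-1)}$ and let $f'=f1_{|f|\leq M}$. Then $\|f-f'\|_1\leq M^{1-q}=K^{-2}/2$, so
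\[|\Lambda(f'/M,g_2,\dots,\overline F,\dots,g_m)|\geq\frac1{2K^2M}.\]
Note that $F$ is still defined in terms of the original function $f$. All the functions in the last average are bounded by $1$, so Theorem \ref{manners} tells us that $\|F\|_{U^{s+1}}\geq K^{-O(1)}$. By Theorem \ref{inverse} there is a polynomial $P_j$ of degree at most $s$ such that $|\E_yF(y)e(P_j(y))|\geq K^{-O(1)}$. This says precisely that the hypothesis of the proposition continues to hold, for the same $f$, if we replace $g_j$ by $e(P_j)$ and $K$ by $K^{O(1)}$.

After doing this for $j=2,\dots,m$ in turn, we have
\[\Bigl|\E_xf(L_1(x))\,e\Bigl(\sum_{j\geq2}P_j(L_j(x))\Bigr)\Bigr|\geq K^{-O(1)}.\]
Let us change variables so that $L_1(x)=x_1$, and fix values of $x_2,\dots,x_d$ for which the average over $x_1$ is at least this large. Each $L_j(x)$ is now an affine function of $x_1$, so the sum in the exponent is a polynomial of degree at most $s$ in $x_1$. The result follows.
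\end{proof}

In the subcritical range there is enough room to reduce to this case.

\begin{proof}[Proof of Theorem \ref{subcritical}]
Choose $\kappa>0$ such that $\theta+\kappa e_j$ satisfies the hypothesis of Lemma \ref{holder} for every $j$, where $e_j$ is the $j$th standard basis vector. Let $M=(2mK)^{1/\kappa}$. For $j\geq2$ put $t_j=f_j1_{|f_j|>M}$ and $r_j=1/(\theta_j+\kappa)$. Then $\E|t_j|^{r_j}\leq M^{r_j-q_j}$, so
\[\|t_j\|_{r_j}\leq M^{-\kappa q_j}\leq M^{-\kappa}.\]
By Lemma \ref{holder}, replacing $f_j$ by $f_j-t_j$ for $j=2,\dots,m$ in turn changes the average by at most $mM^{-\kappa}=1/(2K)$ in total. We may therefore apply Proposition \ref{single} with $f=f_1$ and $g_j=(f_j-t_j)/M$, and with $2KM^{m-1}$ in place of $K$.
\end{proof}

Before moving on, let us see what Proposition \ref{single} gives when it is combined with the Hahn-Banach method of \cite{GW1}. An inverse theorem for bounded functions leads to decompositions with an error that is small in $L_1$. For dual functions we can now make the error small in any $L_r$ with $r$ finite, using only polynomially many phases.

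\begin{corollary}
Let the system be as in Proposition \ref{single}, let $2\leq r<\infty$ and let $0<\eta\leq1/2$. Suppose that $\|g_j\|_\infty\leq1$ for each $j$, and let $F(y)=\E_{x:L_1(x)=y}\prod_{j\geq2}g_j(L_j(x))$. Then there are polynomials $P_1,\dots,P_t$ of degree at most $s$ and scalars $\lambda_1,\dots,\lambda_t$ such that $t$ and $\sum_i|\lambda_i|$ are at most $\eta^{-O_r(1)}$ and
\[\Bigl\|F-\sum_{i=1}^t\lambda_ie(P_i)\Bigr\|_r\leq\eta.\]
\end{corollary}

\begin{proof}
Let $q$ be the conjugate exponent of $r$ and let $M>0$. Consider the set of functions $u+v$ such that $\|u\|_r\leq\eta/2$ and $v$ is a combination $\sum\lambda_Pe(P)$ of phases of degree at most $s$ with $\sum|\lambda_P|\leq M$. This set is compact and absolutely convex. If $F$ does not belong to it, then there is a function $f$ with $\|f\|_q=1$ and
\[|\E_yf(y)F(y)|>\eta/2+M\|f\|_{u^{s+1}}.\]
The left-hand side is $|\Lambda(f,g_2,\dots,g_m)|$, which is at most $1$. Hence $\|f\|_{u^{s+1}}<M^{-1}$, which contradicts Proposition \ref{single} for a suitable $M=\eta^{-O_r(1)}$.

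Thus, $F=u+v$ as above. We can regard $v$ as the mean of a random function $\lambda e(P)$ with $|\lambda|\leq M$. By the Marcinkiewicz-Zygmund inequality, applied at each point, the average of $t$ independent copies of this function has expected $L_r$ distance $O_r(Mt^{-1/2})$ from $v$. This is at most $\eta/2$ for some $t=O_r(M^2\eta^{-2})$.
\end{proof}

\section{Finding the right scale}

From now on we assume that the exponents are critical. The large values of the $f_j$ can then no longer be discarded, and our first task is to find out which values matter. Since the size of $G$ is irrelevant to this question, it is convenient to work with sums, so let us write
\[T(f_1,\dots,f_m)=\sum_{x\in G^d}\prod_if_i(L_i(x)).\]

\begin{definition}
Let $N\geq1$ and $K\geq2$, and let $f$ be a function with $\sum_y|f(y)|^{q_1}\leq N$. A \emph{$K$-witness for $f$ at scale $N$} is a sequence of functions $g_2,\dots,g_m$, each bounded by $1$ and supported on at most $KN$ points, such that
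\[|T(f,g_2,\dots,g_m)|\geq N^d/K.\]
\end{definition}

The proof of the next lemma is a level-set argument of a kind that is familiar from the study of quasi-extremals in harmonic analysis (see \cite{C}, for instance). It is important not to apply the pigeonhole principle to the level sets directly, since their number depends on $n$.

\begin{lemma}\label{scale}
Suppose that $\sum_y|f_i(y)|^{q_i}\leq1$ for every $i$ and that $|T(f_1,\dots,f_m)|\geq K^{-1}$, where $K\geq2$. Then for some $N\geq1$ the function $N^{\theta_1}f_1$ has a $K^{O(1)}$-witness at scale $N$.
\end{lemma}

\begin{proof}
Let $w_i=|f_i|^{q_i}$ and let $u_i(x)=w_i(L_i(x))$. The term of $T$ corresponding to $x$ has modulus $\prod_iu_i(x)^{\theta_i}$, so we may restrict attention to those $x$ for which every $u_i(x)$ is positive.

Because the exponents are critical, there exists $\kappa>0$ such that $\theta+\kappa(e_i-e_j)$ satisfies the hypothesis of Lemma \ref{holder} whenever $i\neq j$. The coordinates of this vector add up to $d$, so
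\begin{equation}\label{ratio}
\sum_x\Bigl(\frac{u_i(x)}{u_j(x)}\Bigr)^\kappa\prod_lu_l(x)^{\theta_l}\leq1.
\end{equation}
Let $R$ be the least positive integer such that $2m\,2^{-\kappa(R-1)}\leq1/(2K)$, and note that $2^R\leq K^{O(1)}$. For each integer $k\geq0$ define
\[B_{2,k}=\{y:2^{-k-1}<w_2(y)\leq2^{-k}\}\]
and, for $i\geq3$,
\[B_{i,k}=\{y:2^{-k-R}\leq w_i(y)\leq2^{-k+R}\}.\]
Let $T_k=T(f_1,f_21_{B_{2,k}},\dots,f_m1_{B_{m,k}})$. We have deliberately left $f_1$ unaltered.

Each $x$ satisfies $L_2(x)\in B_{2,k}$ for exactly one $k$. If $L_i(x)\notin B_{i,k}$ for this $k$ and some $i\geq3$, then either $u_i(x)/u_2(x)$ or its reciprocal exceeds $2^{R-1}$. By \eqref{ratio}, the total contribution of all such $x$ is at most $2m\,2^{-\kappa(R-1)}$. It follows that
\[\sum_k|T_k|\geq\frac1{2K}.\]

Now let $b_{i,k}=\sum_{y\in B_{i,k}}w_i(y)$. No point belongs to $B_{i,k}$ for more than $2R+1$ values of $k$, so $\sum_kb_{i,k}\leq2R+1$. By Lemma \ref{holder} we have $|T_k|\leq\prod_{i\geq2}b_{i,k}^{\theta_i}$. Let $\sigma=\sum_{i\geq2}\theta_i=d-\theta_1$, which is greater than $1$ since $d\geq2$ and $\theta_1<1$. By H\"older's inequality,
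\[\sum_k|T_k|^{1/\sigma}\leq\prod_{i\geq2}\Bigl(\sum_kb_{i,k}\Bigr)^{\theta_i/\sigma}\leq2R+1.\]
Comparing our two estimates, we find that $\max_k|T_k|^{1-1/\sigma}\geq1/(2K(2R+1))$. Hence there exists $k$ such that $|T_k|\geq K^{-O(1)}$.

Let $N=2^k$ and let $g_i=2^{-R}N^{\theta_i}f_i1_{B_{i,k}}$. The upper bound for $w_i$ on $B_{i,k}$ shows that $\|g_i\|_\infty\leq1$, and the lower bound shows that $|B_{i,k}|\leq2^RN$. Finally,
\[T(N^{\theta_1}f_1,g_2,\dots,g_m)=2^{-R(m-1)}N^dT_k,\]
so we have a witness of the required kind.
\end{proof}

\section{Finding a subspace}

Throughout this section we fix $N$ and a function $f$ with $\sum_y|f(y)|^q\leq N$, where $q=q_1$. All witnesses will be for $f$ at scale $N$. We shall show that a witness can be moved on to cosets of a single subspace of size roughly $N$. As before, we are free to change the $g_j$ but must take care not to change $f$.

We shall repeatedly use the fact that if $d$ of the forms are independent, then their values determine $x$. The first lemma contains the two estimates that we need to get from this.

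\begin{lemma}\label{counts}
Let $g_2,\dots,g_m$ be a $K$-witness and let $A_j$ be the support of $g_j$.
\begin{enumerate}
\item For every $j\geq2$ and every $y$, the sum
\[F_j(y)=\sum_{x:L_j(x)=y}f(L_1(x))\prod_{i\neq1,j}g_i(L_i(x))\]
has modulus at most $2(KN)^{d-1}$.
\item There is a set $A_1$ of size at most $K^{O(1)}N$ such that at least $K^{-O(1)}N^d$ values of $x$ satisfy $L_i(x)\in A_i$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, we split the sum according to whether $|f(L_1(x))|\leq1$. Since $L_2,\dots,L_m$ span, we can extend $L_j$ to a basis without using $L_1$, so the terms for which this inequality holds contribute at most $(KN)^{d-1}$. For the remaining terms, we extend the pair $L_1,L_j$ to a basis. Since $\sum_{|f(y)|>1}|f(y)|\leq N$, these terms contribute at most $N(KN)^{d-2}$.

For the second part, let $\epsilon=1/(4K^{d+1})$ and $M=(4K^d)^{1/(q-1)}$. Using a basis that avoids $L_1$, we see that the terms of $T(f,g_2,\dots,g_m)$ with $|f(L_1(x))|<\epsilon$ contribute at most $\epsilon(KN)^d=N^d/(4K)$. Using a basis that contains $L_1$, we see that those with $|f(L_1(x))|>M$ contribute at most $NM^{1-q}(KN)^{d-1}=N^d/(4K)$. Each of the other terms has modulus at most $M$, so at least $N^d/(2KM)$ of them are non-zero. We may therefore take $A_1=\{y:\epsilon\leq|f(y)|\leq M\}$, which has size at most $\epsilon^{-q}N$.
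\end{proof}

Next, we use connectedness to show that any two of the supports are additively related.

\begin{lemma}\label{energy}
With the same assumptions, let $i$ and $j$ be distinct elements of $\{2,\dots,m\}$. Then there is a non-zero $c\in\F_p$ such that the equation $a-a'=c(b-b')$ has at least $K^{-O(1)}N^3$ solutions with $a,a'\in A_i$ and $b,b'\in A_j$.
\end{lemma}

\begin{proof}
Let $S$ be a circuit that contains $i$ and $j$, and let $l$ be a third element of $S$. There is a relation $\sum_{u\in S}c_uL_u=0$ with every $c_u$ non-zero. Extend $S\setminus\{l\}$ to a set $I$ that indexes a basis.

Consider the values of $x$ counted in the second part of Lemma \ref{counts}. For these there are at most $K^{O(1)}N^{d-2}$ possibilities for the values $L_u(x)$ with $u\in I\setminus\{i,j\}$, so one possibility occurs at least $K^{-O(1)}N^2$ times. Once it is fixed, $x$ is determined by $a=L_i(x)$ and $b=L_j(x)$, and the relation confines $c_ia+c_jb$ to a fixed translate of $-c_lA_l$. Thus, there are $K^{-O(1)}N^2$ pairs $(a,b)\in A_i\times A_j$ for which $c_ia+c_jb$ belongs to a set of size at most $K^{O(1)}N$. By the Cauchy-Schwarz inequality, the equation $c_ia+c_jb=c_ia'+c_jb'$ has at least $K^{-O(1)}N^3$ solutions, as required.
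\end{proof}

The subspace will come from the following statement, which is the combination of the Balog-Szemer\'edi-Gowers theorem \cite[Section 2.5]{TV} with the polynomial Freiman-Ruzsa theorem \cite{GGMT1,GGMT2}.

\begin{theorem}\label{pfr}
Let $K\geq2$ and let $A$ be a non-empty subset of $\F_p^n$ that contains at least $|A|^3/K$ solutions of $a_1-a_2=a_3-a_4$. Then there is a subspace $H$ with $|H|\leq|A|$ such that some coset of $H$ contains at least $K^{-O(1)}|A|$ elements of $A$.
\end{theorem}

This theorem accounts for only a small part of $A$, and the contribution of that part to $T$ could vanish through cancellation. So we shall first pass to a set on which no cancellation can occur.

\begin{proposition}\label{subspace}
If $f$ has a $K$-witness, then there is a subspace $H$ with $K^{-O(1)}N\leq|H|\leq K^{O(1)}N$, and a $K^{O(1)}$-witness in which every $g_j$ is supported on a coset of $H$.
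\end{proposition}

\begin{proof}
We begin by describing a way of modifying a $K$-witness in the $j$th place. Let $F_j$ be as in Lemma \ref{counts}, and let
\[D_j=\{y\in A_j:|F_j(y)|\geq N^{d-1}/(2K^2)\}.\]
We know that $\sum_{y\in A_j}|F_j(y)|\geq N^d/K$, and the points outside $D_j$ contribute at most $N^d/(2K)$ to this sum. The first part of Lemma \ref{counts} therefore implies that $|D_j|\geq N/(4K^d)$. Moreover, if $D$ is any subset of $D_j$ and we replace $g_j$ by $1_D\overline{F_j}/|F_j|$, then the value of $T$ becomes
\[\sum_{y\in D}|F_j(y)|\geq|D|N^{d-1}/(2K^2).\]
Thus, every subset of $D_j$ of size at least $K^{-O(1)}N$, including $D_j$ itself, is the $j$th support of a $K^{O(1)}$-witness in which the other functions are unchanged.

Let us do this first with $j=2$. Write $r_A(z)$ for the number of ways of expressing $z$ as a difference of two elements of $A$. Applying Lemma \ref{energy} to the witness that has $D_2$ in place of $A_2$, we obtain
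\[K^{-O(1)}N^3\leq\sum_zr_{D_2}(cz)r_{A_3}(z)\leq\Bigl(\sum_zr_{D_2}(z)^2\Bigr)^{1/2}|A_3|^{3/2}.\]
Hence $\sum_zr_{D_2}(z)^2\geq K^{-O(1)}|D_2|^3$. By Theorem \ref{pfr} there is a subspace $H$ of size at most $KN$, one coset of which contains at least $K^{-O(1)}N$ elements of $D_2$. In particular, $|H|\geq K^{-O(1)}N$. Taking $D$ to be the set of these elements, we obtain a $K^{O(1)}$-witness for which $A_2$ lies in a coset of $H$.

Now let us treat $j=3,\dots,m$ in turn, each time forming $D_j$ from the current witness and its current parameter. By Lemma \ref{energy} there are at least $K^{-O(1)}N^3$ solutions of $a-a'=c(b-b')$ with $a,a'\in A_2$ and $b,b'\in D_j$. In each of them $b-b'\in H$, and each pair $(b,b')$ occurs at most $|A_2|$ times. So at least $K^{-O(1)}N^2$ pairs of elements of $D_j$ have their difference in $H$. Since $|D_j|\leq K^{O(1)}N$, some coset of $H$ contains at least $K^{-O(1)}N$ elements of $D_j$, and we take these as the new support of $g_j$.

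We have made $m-1$ modifications, each of which raises the parameter to a bounded power, so the proposition is proved.
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to put together the results of the last three sections.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\tilde f_i=|G|^{-\theta_i}f_i$. Then $\sum_y|\tilde f_i(y)|^{q_i}\leq1$, and since $\theta([m])=d$ we have $T(\tilde f_1,\dots,\tilde f_m)=\Lambda(f_1,\dots,f_m)$. By Lemma \ref{scale} and Proposition \ref{subspace}, there is a number $N$ and a subspace $H$ with $K^{-O(1)}N\leq|H|\leq K^{O(1)}N$ such that the function
\[f=(N/|G|)^{\theta_1}f_1\]
has a $K^{O(1)}$-witness $g_2,\dots,g_m$ at scale $N$, with each $g_j$ supported on a coset of $H$.

Because $L_2,\dots,L_m$ span, all the $x$ that contribute to $T(f,g_2,\dots,g_m)$ lie in a single coset $z+H^d$. Define functions on $H$ by $f^*(y)=f(L_1(z)+y)$ and $g_j^*(y)=g_j(L_j(z)+y)$. Then
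\[\Bigl|\E_{x\in H^d}f^*(L_1(x))\prod_{j\geq2}g_j^*(L_j(x))\Bigr|=|H|^{-d}\,|T(f,g_2,\dots,g_m)|\geq K^{-O(1)},\]
while $\E_{y\in H}|f^*(y)|^{q_1}\leq N/|H|\leq K^{O(1)}$. After dividing $f^*$ by a suitable power of $K$, we can apply Proposition \ref{single} in the space $H$. It gives us a polynomial $P$ of degree at most $s$ such that $|\E_{y\in H}f^*(y)e(-P(y))|\geq K^{-O(1)}$. Therefore,
\[\Bigl(\frac{|H|}{|G|}\Bigr)^{\theta_1}\bigl|\E_{y\in H}f_1(L_1(z)+y)e(-P(y))\bigr|\geq\Bigl(\frac{|H|}N\Bigr)^{\theta_1}K^{-O(1)}\geq K^{-O(1)},\]
which is what we wished to prove.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gowersnorms}]
Consider the $2^k$ forms $x+\omega_1h_1+\dots+\omega_kh_k$ with $\omega\in\{0,1\}^k$. Our only use of true complexity was through Theorem \ref{manners}, and for this system the conclusion of that theorem holds with $s=k-1$ by the Gowers-Cauchy-Schwarz inequality.

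Let us check that the choice $\theta_\omega=(k+1)/2^k$ is critical. The total is $k+1=d$, so only sets $S$ of rank $r\leq k$ need to be considered. Such a set lies in an affine subspace of $\F_p^k$ of dimension $r-1$. The points of that subspace are determined by some $r-1$ of their coordinates, so $|S|\leq2^{r-1}$. Since $k\geq2$, we have $2^{r-1}(k+1)/2^k<r$ for $1\leq r\leq k$, as required. The upper bound now follows from Theorem \ref{main}, with each $f_\omega$ equal to $f/\|f\|_q$ or its complex conjugate.

For the lower bound, let $\psi(a+y)=e(P(y))$ for $y\in H$, let $\psi$ vanish outside $a+H$, and let $\beta=|H|/|G|$. Then $\|\psi\|_{U^k}^{2^k}=\beta^{k+1}$. If all but one of the vertices of a cube lie in $a+H$, then so does the last, and the alternating sum of $P$ over the cube is zero. So the Gowers inner product of one copy of $f$ with $2^k-1$ copies of $\psi$ is $\beta^{k+1}\E_{y\in H}f(a+y)e(-P(y))$. By the Gowers-Cauchy-Schwarz inequality, this has modulus at most $\|f\|_{U^k}\beta^{k+1-1/q}$, and the result follows.
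\end{proof}

\section{Remarks}\label{remarks}

The restriction $s\leq3$ was used only for the $m-1$ applications of Theorem \ref{inverse} in the proof of Proposition \ref{single}. If we use the inverse theorem of Tao and Ziegler \cite{TZ} instead, then we obtain Theorems \ref{subcritical} and \ref{main} for every $s$, with $K^{-C}$ replaced by a positive function of $K$ that does not depend on $n$. When $p>s$, Mili\'cevi\'c \cite{Mi} has proved Theorem \ref{inverse} with the bound $\exp(-(\log 2K)^{O(1)})$. Bounds of this shape are preserved by a bounded number of compositions, so we obtain a bound of the same shape. Likewise, a polynomial inverse theorem in any degree would transfer at once.

The hypotheses on the exponents cannot simply be dropped. Let $S$ be a non-empty subset of $[m]$, let $H$ be a subspace of density $\beta$, and take $f_i=\beta^{-\theta_i}1_H$ for $i\in S$ and $f_i=1$ otherwise. Then every $\|f_i\|_{q_i}$ is $1$ and the average is $\beta^{\rho(S)-\theta(S)}$, whereas $\|f_i\|_{u^{s+1}}\leq\beta^{1-\theta_i}$ for $i\in S$. Letting $\beta$ tend to zero, we see that the conclusion of Theorem \ref{subcritical} holds only for subcritical exponents.

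Nor can one in general allow equality for a proper subset in Theorem \ref{main}. For the forms $x$, $y$, $x+y$ with exponents $2$, $1$, $2$, take $f_2=|G|1_{\{0\}}$ and let $f_1=f_3$ be a random $\pm1$ function. The average is $1$, but a union bound over the $p^{O(n^2)}$ choices of $a$, $H$ and $P$ (taken up to additive constants) shows that $\|f_1\|_{u^2,2}=O(n|G|^{-1/2})$ with high probability.

We leave two questions open. The first is whether the subspaces and phases in Theorem \ref{main} can be chosen for all $i$ at once, in such a way that the $m$ local phases themselves have a large average over the system. This would make the condition sufficient in a natural sense, as it is in Corollary \ref{gowersnorms}. The second is whether there is a similar theorem for linear maps of higher rank, for which we do not have a substitute for the circuit argument of Lemma \ref{energy}.

\end{document}
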